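\documentclass[11pt, a4paper, leqno]{amsart}
\usepackage{a4wide,amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\jx}{\langle x\rangle}

\title{The Critical Curve for Equations with Double Riesz Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 45G10; Secondary 31B10, 35B33, 45M05}
\keywords{Nonlinear integral equations; Riesz potentials; nonvariational Choquard equation; critical curve; uniqueness}

\begin{abstract}
We consider positive solutions of $u=I_\alpha\ast\big((I_\beta\ast u^p)u^q\big)$ in $\R^N$, where $I_\alpha,I_\beta$ are Riesz potentials of orders $\alpha,\beta\in(0,N)$. For independent $p$ and $q$ this equation is not variational. We prove that it nevertheless has an exact critical curve in the $(p,q)$-plane. The equation restricted to a ball is solvable precisely below the curve. Entire solutions with the fastest possible decay exist precisely on the curve, and are unique up to translation and scaling. We also determine all exponents for which a radial entire solution exists. The results hold for all $p,q>0$ if $\alpha\ge2$, and for $p,q\ge1$ if $\alpha<2$. They rest on an ordering of radial functions that is preserved by products and by Riesz potentials of every order.
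\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the integral equation
\begin{equation}\label{eq}
u=I_\alpha\ast\big((I_\beta\ast u^p)u^q\big)\quad\text{in }\R^N,
\end{equation}
where $N\ge2$, $\alpha,\beta\in(0,N)$, $p,q>0$, and $I_\tau(x)=A_\tau|x|^{\tau-N}$ is the fundamental solution of $(-\Delta)^{\tau/2}$. It is the integral form of the Choquard type equation $(-\Delta)^{\alpha/2}u=(I_\beta\ast u^p)u^q$; see the survey \cite{MVS17}. A \emph{solution} is a positive continuous function that satisfies \eqref{eq} everywhere. A \emph{radial solution} is one that is radially symmetric and nonincreasing. For $\alpha\ge2$ solutions are superharmonic, so symmetry implies monotonicity.

Ghergu, Liu, Miyamoto and Moroz \cite[Theorem 1.1]{GLMM}, extending the case $\alpha=2$ of \cite{MVS13}, proved that the corresponding inequality $u\ge I_\alpha\ast((I_\beta\ast u^p)u^q)$ has a nontrivial nonnegative solution exactly when
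\begin{equation}\label{S}
p>\frac{\beta}{N-\alpha},\qquad p+q>\frac{N+\beta}{N-\alpha},\qquad
\begin{cases}
q>\frac{\beta}{N-\alpha}&\text{if }\alpha+\beta>N,\\
q\ge1&\text{if }\alpha+\beta=N,\\
q>1-\frac{N-\alpha-\beta}{N}p&\text{if }\alpha+\beta<N.
\end{cases}
\end{equation}
These conditions are therefore necessary for \eqref{eq}, but the threshold for an equation typically lies higher. With a single potential it is the Sobolev exponent: by \cite{Li},
\begin{equation}\label{LE}
u=I_\tau\ast u^s\ \text{ has no positive continuous solution if }\ 1<s<\tfrac{N+\tau}{N-\tau},
\end{equation}
while at the endpoint one has the identity \cite{Lieb}
\begin{equation}\label{bubble}
I_\tau\ast(1+|x|^2)^{-\frac{N+\tau}2}=c\,(1+|x|^2)^{-\frac{N-\tau}2}.
\end{equation}
For the Lane--Emden system the threshold is the critical hyperbola. This was shown in \cite{Mit,SZ} for radial solutions, and recently in \cite{OAI,MW} without symmetry. These thresholds are located by conformal invariance or by a Pohozaev identity. Equation \eqref{eq} is conformally invariant only at
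\[
(p_c,q_c)=\Big(\frac{N+\beta}{N-\alpha},\frac{\alpha+\beta}{N-\alpha}\Big),
\]
and it comes from the Choquard energy only when $q=p-1$.

Accordingly, much less is known about \eqref{eq}. Dai, Liu and Qin \cite{DLQ} classified the solutions at $(p_c,q_c)$ and proved nonexistence in the rest of the rectangle $p\le p_c$, $q\le q_c$. Le \cite{Le} proved symmetry of $L^{2N/(N-\alpha)}$ solutions on the line $p+q=p_c+q_c$, which is the threshold suggested by scaling. For $\alpha=\beta=2$, \eqref{eq} belongs to a class of systems whose radial solutions were studied by Bidaut-V\'eron and Giacomini \cite{BVG}. They found exact thresholds in two variational cases and a sufficient condition for existence in a nonvariational one. To our knowledge the threshold for \eqref{eq} has not been determined even for radial solutions with $\alpha=\beta=2$.

Our aim is to determine it for all orders $\alpha,\beta$. We work in the range
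\[
\cQ=(0,\infty)^2\ \text{ if }\alpha\ge2,\qquad \cQ=[1,\infty)^2\ \text{ if }\alpha<2 .
\]
Let $\chi_R$ be the indicator function of the closed ball $\overline B_R$, with $\chi_\infty=1$. Together with \eqref{eq} we consider positive continuous solutions of the problem in a ball,
\begin{equation}\label{ball}
u=\mu\, I_\alpha\ast\big(\chi_1(I_\beta\ast(\chi_1u^p))u^q\big)\quad\text{for some }\mu>0 .
\end{equation}
If $p+q\ne1$ one can take $\mu=1$. We call $(p,q)$ \emph{resonant} if $q=1$ and $\alpha+\beta=N$. For nonresonant exponents satisfying \eqref{S}, put $\jx=1+|x|$, $\ell=\log(e+|x|)$ and
\[
U=\begin{cases}
\jx^{\alpha-N}&\text{if }q>\frac\beta{N-\alpha},\\
\jx^{\alpha-N}\ell^{\frac1{1-q}}&\text{if }q=\frac\beta{N-\alpha}<1,\\
\jx^{-\frac{N-\alpha-\beta}{1-q}}&\text{if }q<\frac\beta{N-\alpha}<1.
\end{cases}
\]
These are the decay rates of the supersolutions constructed in \cite{GLMM}. Every solution satisfies $u\ge cU$ (Lemma \ref{decay}). A solution with $u\le CU$, radial or not, is called a \emph{ground state}.

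\begin{theorem}\label{t1}
There is a continuous nonincreasing function $q_*$ such that the following holds for all $(p,q)\in\cQ$.
\begin{itemize}
\item[(i)] Problem \eqref{ball} has a solution if and only if $q<q_*(p)$. The solution is radial and unique up to a constant factor.
\item[(ii)] Equation \eqref{eq} has a radial solution if and only if $p>\frac\beta{N-\alpha}$ and
\[
\text{either}\quad q=q_*(p)\qquad\text{or}\quad q_*(p)<q<1+\frac{\alpha}{\beta}\,p .
\]
\item[(iii)] If $(p,q)$ is nonresonant, \eqref{eq} has a ground state if and only if $p>\frac\beta{N-\alpha}$ and $q=q_*(p)$. The ground state is radial about a point, and unique up to translations and the scalings $\lambda^{\frac{\alpha+\beta}{p+q-1}}u(\lambda x)$.
\end{itemize}
\end{theorem}

We have no formula for $q_*$, but the next result locates the curve.

\begin{theorem}\label{t2}
Let $\Gamma$ be the part of the graph of $q_*$ that lies in $\cQ$.
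\begin{itemize}
\item[(i)] One has $q_*(p)=\frac{N+\alpha}{N-\alpha}$ for $p\le\frac\beta{N-\alpha}$. In the region $p>\frac\beta{N-\alpha}$, $\Gamma$ contains no horizontal segment of nonresonant points.
\item[(ii)] If $(p_c,q_c)\in\cQ$, then $(p_c,q_c)\in\Gamma$.
\item[(iii)] If $\alpha\ge2$, then $q_*\ge0$, and $q_*(p)=0$ if and only if $\alpha+\beta<N$ and $p\ge\frac{N+\alpha+\beta}{N-\alpha-\beta}$.
\end{itemize}
\end{theorem}

For the Laplacian we obtain a counterpart of Pohozaev's theorem.

\begin{corollary}\label{c1}
Let $\alpha=2$, $p,q>0$ and $p+q\neq1$. The Dirichlet problem $-\Delta u=(I_\beta\ast u^p)u^q$ in $B_1$, $u=0$ outside $B_1$, has a positive radial solution in $C^2(B_1)\cap C(\overline B_1)$ if and only if $q<q_*(p)$.
\end{corollary}

\begin{remark}
Let $\alpha\ge2$. As $p\downarrow\frac\beta{N-\alpha}$ we have $p+q_*(p)\to\frac{N+\alpha+\beta}{N-\alpha}<p_c+q_c$. So scaling predicts the wrong threshold, and entire solutions exist for exponents that it classifies as subcritical. For the same values of $p$ we have $q_*(p)>1+\alpha p/\beta$, so radial solutions exist for exactly one value of $q$.
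\end{remark}

\begin{remark}
Symmetry cannot be dropped from Theorem \ref{t1}(ii). Let $2\le\alpha<N-1$ and $\beta<N-1$. A ground state in $\R^{N-1}$, extended as a constant in $x_N$, solves \eqref{eq} in $\R^N$. If $p$ is slightly larger than $\frac\beta{N-1-\alpha}$, its exponent $q$ is close to $\frac{N-1+\alpha}{N-1-\alpha}$. This exceeds both $q_*(p)$ and $1+\alpha p/\beta$, so there is no radial solution in $\R^N$.

We do not decide whether nonradial solutions with slow decay can exist below $\Gamma$, outside the regions excluded in \cite{GLMM,DLQ}. The case $\alpha<2$, $\min\{p,q\}<1$ is also left open.
\end{remark}

The nonexistence and uniqueness statements follow from Propositions \ref{slide1}--\ref{whisker}, and the existence statements from Propositions \ref{open}, \ref{entire} and \ref{gs}. The main tool, proved in Section \ref{s3}, is that \eqref{eq} preserves an order which compares the growth rates of mass functions. In the variable $\log|x|$ a ground state then resembles a standing front of a monotone bistable recursion, and $\Gamma$ is the set where the speed of the front vanishes.

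This analogy (see \cite{FZ}) guides the proofs, which also use the sliding method \cite{BN} and classical majorization \cite{HLP}. For the variational equation $-\Delta u+u=(I_\beta\ast u^p)u^{p-1}$, uniqueness theorems were recently obtained in \cite{FLZ,XZZ}. The spectral argument of \cite{XZZ} uses a related property, the total positivity of radial Riesz kernels of order at least two.

\section{Preliminaries}

We write $I_\tau f=I_\tau\ast f$, $f_\lambda=f(\lambda\,\cdot)$, $r=|x|$, and $f\asymp g$ if $cg\le f\le Cg$. Pairs of exponents are ordered componentwise. Let $\cD$ be the set of nonnegative, nonzero, locally integrable, radially nonincreasing functions, taken left-continuous in $r$. For $f\in\cD$ put
\[
M_f(r)=\int_{B_r}f,\qquad \bar f(r)=\frac{M_f(r)}{|B_r|},\qquad \theta_f=\frac{Nf}{\bar f},\qquad \gamma_f=N-\theta_f .
\]
Then $0\le\gamma_f\le N$, and $\theta_f=rM_f'/M_f$, $\gamma_f=-r\bar f'/\bar f$ almost everywhere. If $f$ is smooth near $0$, put $\sigma_f=-\Delta f(0)/f(0)$. Then $\gamma_f(r)/r^2\to\sigma_f/(N+2)$ as $r\to0$, and $\sigma_{fg^s}=\sigma_f+s\sigma_g$.

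The function $\phi=I_\tau\chi_1$ is continuous and strictly decreasing, with $\Delta\phi(0)<0$ and $\phi\sim cr^{\tau-N}$ at infinity. If $f\in\cD$ and $w=I_\tau f\not\equiv\infty$, then $w$ is a superposition of dilates of $\phi$. Hence $w\in\cD$ is continuous and strictly decreasing on $(0,\infty)$ and tends to zero. Also $\sigma_w>0$ if $f$ is smooth near $0$, and
\begin{equation}\label{basic}
w(r)\ge cr^\tau\bar f(r)\ge cr^\tau f(r),\qquad |\log w(\lambda r)-\log w(r)|\le\omega(|\log\lambda|),
\end{equation}
where $\omega$ is the modulus of continuity of $t\mapsto\log\phi(e^t)$. We also use the standard estimates (cf. \cite[Section 5]{GLMM})
\begin{equation}\label{power}
I_\tau\jx^{-s}\asymp\jx^{\tau-\min\{s,N\}}\quad(\tau<s\ne N),\qquad I_\tau(\jx^{-N}\ell^m)\asymp\jx^{\tau-N}\ell^{m+1}\quad(m\ge0).
\end{equation}

For $f\in\cD$ and $0<R\le\infty$ define
\begin{equation}\label{map}
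u=I_\alpha f,\qquad g=\chi_Ru^p,\qquad v=I_\beta g,\qquad S_Rf=\chi_Rvu^q .
\end{equation}
An \emph{$R$-profile} is a bounded $f\in\cD$ with $f=cS_Rf$ for some $c>0$. Profiles are smooth in $B_R$, by the interior regularity of Riesz potentials. If $f$ is an $R$-profile, every positive multiple of $f_\lambda$ is an $R/\lambda$-profile. For an $\infty$-profile, \eqref{basic} gives $u\ge cr^{\alpha+\beta}u^{p+q}$, which forces $p+q>1$; a multiple of $u$ is then a radial solution of \eqref{eq}. For a solution $u$ of \eqref{eq} we always write $g=u^p$, $v=I_\beta g$, $f=vu^q$, and similarly for \eqref{ball}.

Assume that \eqref{S} holds and $(p,q)$ is nonresonant. We distinguish
\begin{align*}
&\text{Case A: }\ q>\tfrac\beta{N-\alpha},&&\kappa_0=N-\alpha;\\
&\text{Case B: }\ q\le\tfrac\beta{N-\alpha}<1,&&\kappa_0=\tfrac{N-\alpha-\beta}{1-q}.
\end{align*}
In Case B we have $p\kappa_0>N$ by \eqref{S}, and $\alpha\ge2$ if $(p,q)\in\cQ$.

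\begin{lemma}\label{decay}
Assume that \eqref{S} holds and $(p,q)$ is nonresonant.
\begin{itemize}
\item[(a)] If $w>0$ is continuous and $w\ge cI_\alpha(\jx^{\beta-N}w^q)$, then $w\ge c'U$. This applies to every solution of \eqref{eq}.
\item[(b)] A solution which is $O(r^{-\kappa})$ for every $\kappa<\kappa_0$ is a ground state.
\item[(c)] For a ground state let $h=f$ in Case A and $h=g$ in Case B. Then $h\asymp\jx^{-N-\delta}\ell^m$ with $\delta>0$, $m\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Replacing $w$ by $\min_{\overline B_r}w$, we may assume $w\in\cD$. Let $F=\jx^{\beta-N}w^q$. By \eqref{basic}, $w\ge cr^{\alpha-N}M_F$ and $w\ge cr^\alpha F$. These give the claim for $q>\frac\beta{N-\alpha}$ and $q<\frac\beta{N-\alpha}$ respectively. If $q=\frac\beta{N-\alpha}$, the first gives $M_F'\ge cM_F^q/r$ for $r\ge1$, so $M_F\ge c(\log r)^{1/(1-q)}$.

(b) In Case A, for $\kappa$ close to $N-\alpha$ we have $p\kappa>\beta$ and $q\kappa+\min\{p\kappa,N\}-\beta>N$. By \eqref{power}, $f=O(r^{-N-\delta})$ and so $u\le CU$.

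In Case B fix $\kappa\in(N/p,\kappa_0)$. Then $v\le C\jx^{\beta-N}$. Let $w_\varepsilon=U+\varepsilon\jx^{-\kappa}$. By concavity, $vw_\varepsilon^q\le C\jx^{\beta-N}U^q+C\varepsilon\jx^{-\alpha-\kappa}$. Hence $I_\alpha(vw_\varepsilon^q)\le Cw_\varepsilon$ uniformly in $\varepsilon$. The finite number $A_\varepsilon=\sup u/w_\varepsilon$ thus satisfies $A_\varepsilon\le CA_\varepsilon^q$, and we let $\varepsilon\to0$.

(c) This follows from $u\asymp U$, \eqref{power} and the same inequalities between exponents.
\end{proof}

The next lemma uses moving planes in the integral form of \cite{CLO}.

\begin{lemma}\label{sym}
Ground states are radial and nonincreasing about some point. Solutions of \eqref{ball} are radial and nonincreasing about the origin.
\end{lemma}

\begin{proof}
We count \eqref{ball} under Case A. For a measurable set $E$ let $\varepsilon(E)=\sup I_\alpha(1_Ef)/u$ in Case A and $\varepsilon(E)=\sup I_\beta(1_Eg)/v$ in Case B. We have $u\ge c\jx^{\alpha-N}$ and $v\ge c\jx^{\beta-N}$. So by Lemma \ref{decay}(c) and \eqref{power}, $\varepsilon(E)$ is as small as we wish if $L$ is large and $|E\cap B_L|$ is small.

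Fix a unit vector $\xi$ and let $\Sigma=\{x\cdot\xi>\lambda\}$, with $\lambda\ge0$ for \eqref{ball}. Denote by $h^\lambda$ the reflection of $h$ in $\partial\Sigma$. On $\Sigma$ let $\eta_h=(1-h^\lambda/h)_+$, with $\eta_h=0$ where $h=0$. For $x\in\Sigma$,
\begin{equation}\label{refl}
I_\tau h(x)-(I_\tau h)^\lambda(x)=\int_\Sigma K(x,y)(h-h^\lambda)(y)\,dy,\qquad 0<K(x,y)<I_\tau(x-y).
\end{equation}
Hence $\eta_{I_\tau h}\le I_\tau(1_\Sigma h\eta_h)/I_\tau h$. Also $\eta_g\le C\eta_u$ and $1-\eta_f\ge(1-\eta_u)^q(1-\eta_v)$.

Let $X=\sup\eta_u$, $Y=\sup\eta_v$ and $E_\lambda=\{\eta_u+\eta_v>0\}$. In Case A we get $Y\le CX$ and $X\le C\varepsilon(E_\lambda)(X+Y)$. In Case B we get $Y\le C\varepsilon(E_\lambda)X$ and $1-X\ge(1-X)^q(1-Y)$. Here $X<1$ because $u\asymp U$, so $X\le Y/(1-q)$. In both cases $E_\lambda$ is empty as soon as $\varepsilon(E_\lambda)$ is below a fixed constant. In particular it is empty for large $\lambda$.

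Suppose that $E_\lambda=\emptyset$, and that $u\not\equiv u^\lambda$ for \eqref{eq}, or $\lambda>0$ for \eqref{ball}. Then \eqref{refl} gives $u<u^\lambda$ and $v<v^\lambda$ in $\Sigma$. Thus $|E_{\lambda'}\cap B_L|\to0$ as $\lambda'\to\lambda$, and the plane can be moved further. For \eqref{ball} it reaches the origin. For \eqref{eq} it stops at a plane of symmetry, which is unique in each direction since $u\to0$. Then $u$ is even about the intersection point of $N$ orthogonal such planes, and by uniqueness all the planes contain this point.
\end{proof}

\section{Nonlocal concentration principle}\label{s3}

For $f_1,f_2\in\cD$ we say that $f_2$ is more concentrated than $f_1$, and write
\[
f_1\preceq f_2,\qquad\text{if }\gamma_{f_1}\le\gamma_{f_2},\ \text{ that is, if $\bar f_2/\bar f_1$ is nonincreasing.}
\]
This relation ignores constant factors, and $f_1\preceq f_2\preceq f_1$ only for proportional functions. We write $f_1\prec f_2$ if in addition $\gamma_{f_1}(r)<\gamma_{f_2}(r)$ whenever $r>0$ and $f_1(r)>0$. We write $f_1\sqsubseteq f_2$ if $f_2=\rho f_1$ with $\rho$ nonincreasing. This implies $f_1\preceq f_2$.

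\begin{lemma}[Nonlocal concentration principle]\label{riesz}
Let $\tau\in(0,N)$, $f_1\preceq f_2$ and $w_i=I_\tau f_i$, with $w_1\not\equiv\infty$. Then $w_1\preceq w_2$, and $w_1\sqsubseteq w_2$ if $\tau\ge2$. If $f_1,f_2$ are not proportional, then $w_1\prec w_2$; if they are also smooth near $0$, then $\sigma_{w_1}<\sigma_{w_2}$.
\end{lemma}

\begin{proof}
Let $J_\tau$ be the Riesz potential of $\R^{N+2}$, acting on functions of $r$. We use a form of the classical shift of dimension,
\begin{equation}\label{shift}
\overline{I_\tau f}=J_\tau\bar f .
\end{equation}
To see this, note that a smooth radial $w$ satisfies $w=\bar w+r\bar w'/N$, so that
\[
\overline{\Delta w}=\frac Nr\,w'=\bar w''+\frac{N+1}r\,\bar w' .
\]
Thus averaging intertwines the heat semigroups of $\R^N$ and $\R^{N+2}$ on radial test functions. Now \eqref{shift} follows from $I_\tau=\Gamma(\tau/2)^{-1}\int_0^\infty t^{\tau/2-1}e^{t\Delta}dt$ and monotone approximation. In particular $w_2$ is finite, since $\bar f_2\le C\bar f_1$ for $r\ge1$.

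Let first $\tau\le2$, so that the kernel of $J_\tau$ is subharmonic in $\R^{N+2}\setminus\{0\}$. For $0<s<\infty$ put
\[
P_s=\frac{J_\tau(\chi_s\bar f_1)}{\bar w_1},
\]
a continuous function on $(0,\infty)$ with values in $(0,1)$. On $\{r<s\}$ the radial function $(1-P_s)\bar w_1$ is subharmonic, hence nondecreasing. On $\{r>s\}$ the function $P_s\bar w_1$ is subharmonic and tends to zero. It is thus a convex function of $r^{-N}$ vanishing at $0$, and so $P_s\,r^N\bar w_1$ is nonincreasing. Differentiating,
\[
-rP_s'\ge(1-P_s)\gamma_{w_1}\quad(r<s),\qquad -rP_s'\ge P_s\,\theta_{w_1}\quad(r>s).
\]
Write $\bar f_2/\bar f_1=c+\nu([r,\infty))$, with $c\ge0$ and a nonatomic measure $\nu\ge0$ on $(0,\infty)$. By \eqref{shift}, $\bar w_2/\bar w_1=c+\int P_s\,d\nu(s)$. Fatou's lemma gives
\[
(\gamma_{w_2}-\gamma_{w_1})\frac{\bar w_2}{\bar w_1}\ \ge\ \theta_{w_1}\int_{s<r}P_s\,d\nu+\gamma_{w_1}\int_{s>r}(1-P_s)\,d\nu .
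\]
Hence $w_1\preceq w_2$. If $f_1,f_2$ are not proportional, then $\nu\ne0$ and the right side is positive, because $0<\gamma_{w_1}<N$. Dividing by $r^2$ and letting $r\to0$ gives $\sigma_{w_2}-\sigma_{w_1}\ge c'\sigma_{w_1}>0$.

These conclusions extend to $\tau>2$ by the semigroup property. Finally,
\begin{equation}\label{newton}
I_2f_i(r)=\frac1N\int_r^\infty s\bar f_i(s)\,ds .
\end{equation}
So $I_2f_2/I_2f_1$ is a weighted mean over $(r,\infty)$ of the nonincreasing function $\bar f_2/\bar f_1$, and is itself nonincreasing. For $\tau>2$ use $I_\tau=I_2I_{\tau-2}$.
\end{proof}

\begin{lemma}\label{prod}
Let $f_1\preceq f_2$ and $g_1\preceq g_2$, and assume that the products and powers below are locally integrable.
\begin{itemize}
\item[(a)] $f_1g_1\preceq f_2g_2$.
\item[(b)] $f_1^{s_1}\preceq f_2^{s_2}$ for $0<s_1\le s_2$, provided that $s_1\ge1$ or $f_1\sqsubseteq f_2$.
\item[(c)] If $f_1\prec f_2$, then {\rm(a)} and {\rm(b)} hold with $\prec$.
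\item[(d)] If $f_1\prec f_2$, if $g\in\cD$ is strictly decreasing and $0<f_2g\in L^1(\R^N)$, then
\[
\limsup_{r\to\infty}\theta_{f_2g}/\theta_{f_1g}<1 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Fix $r$. If the function on the right vanishes at $r$, its $\gamma$ equals $N$ there and nothing needs proof. Otherwise normalise all factors to equal $1$ at $r$. Comparing the values of $\gamma$ at $r$ then amounts to comparing integrals over $B_r$. In particular $M_{f_1}(r)\le M_{f_2}(r)$, and since $M_{f_2}/M_{f_1}$ is nonincreasing, $M_{f_1}\le M_{f_2}$ on $(0,r]$. A nonincreasing $g$ with $g(r)=1$ equals, on $B_r$, the sum of $\chi_r$ and a superposition of the $\chi_s$ with $s<r$. Therefore
\[
\int_{B_r}f_2g\ \ge\ \int_{B_r}f_1g+M_{f_2}(r)-M_{f_1}(r).
\]
Applying this twice gives (a). For (b), use it with $f_2^{s_1}-f_1^{s_1}\ge s_1f_1^{s_1-1}(f_2-f_1)$ if $s_1\ge1$, and use $f_2\ge f_1$ on $B_r$ if $f_1\sqsubseteq f_2$. In both cases $f_2^{s_2}\ge f_2^{s_1}$ on $B_r$. The resulting inequalities are strict if $M_{f_1}(r)<M_{f_2}(r)$, which gives (c).

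In (d), $M_{f_2}/M_{f_1}$ is strictly decreasing on $[1,2]$. So for $r\ge2$ our normalisation gives $M_{f_1}\le(1-c)M_{f_2}$ on $(0,1]$. Hence
\[
\int_{B_r}(f_2-f_1)g\ \ge\ c\int f_2\,(g-g(1))_+\ \ge\ c'\int_{\R^N}f_2g,
\]
with $c,c'>0$ independent of $r$.
\end{proof}

The set $\cQ$ is chosen so that Lemma \ref{prod}(b) always applies to the powers of $I_\alpha f$ in \eqref{map}. The two lemmas therefore give the following.

\begin{corollary}\label{mono}
Let $(\tilde p,\tilde q)\le(p,q)$ belong to $\cQ$, and let $\tilde S$ be the map \eqref{map} for $(\tilde p,\tilde q)$. If $\tilde f\preceq f$, $\tilde R\ge R$ and $\tilde S_{\tilde R}\tilde f$, $S_Rf\in\cD$, then $\tilde S_{\tilde R}\tilde f\preceq S_Rf$. If $\tilde f,f$ are smooth near $0$ and not proportional, then $\tilde S_{\tilde R}\tilde f\prec S_Rf$ and $\sigma_{\tilde S_{\tilde R}\tilde f}<\sigma_{S_Rf}$.
\end{corollary}

\section{Nonexistence and uniqueness}

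From now on all exponents lie in $\cQ$. Let $\cB$ be the set of $(p,q)\in\cQ$ that admit a $1$-profile. By Lemma \ref{sym} these are the exponents for which \eqref{ball} is solvable.

An \emph{$R$-subprofile} is a function $h\in\cD$ which is smooth near $0$, positive and continuous on $\overline B_R$, and satisfies $I_\alpha h<\infty$ and $h\preceq S_\rho h$ for every finite $\rho\le R$. By Corollary \ref{mono}, an $R$-profile for exponents $(\tilde p,\tilde q)\le(p,q)$ is an $R$-subprofile for $(p,q)$.

\begin{proposition}\label{slide1}
Let $(p,q)\in\cB$.
\begin{itemize}
\item[(a)] The $1$-profile $f$ is unique up to a factor, and $\gamma_f$ is strictly increasing on $(0,1]$.
\item[(b)] Equation \eqref{eq} has no radial solution with exponents $(\tilde p,\tilde q)\le(p,q)$.
\item[(c)] One has $q<\frac{N+\alpha}{N-\alpha}$. If $\alpha+\beta<N$, then also $p<p_0:=\frac{N+\alpha+\beta}{N-\alpha-\beta}$.
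\end{itemize}
\end{proposition}

\begin{proof}
Let $h$ be an $R$-subprofile. The function
\[
\Phi(r,\lambda)=r^{-2}\big(\gamma_f(r)-\gamma_h(\lambda r)\big)
\]
extends continuously to $[0,1]\times[0,R)$ and is positive for $\lambda=0$. Suppose that $\Phi(\cdot,\lambda)\ge0$ for some $\lambda\in(0,R)$. Then $h_\lambda\preceq f$, since $\gamma_f=N$ for $r>1$. The two functions have different supports, so Corollary \ref{mono} gives $h_\lambda\preceq S_1h_\lambda\prec f$ and $\sigma_{h_\lambda}<\sigma_f$. Thus $\Phi(\cdot,\lambda)>0$ on $[0,1]$. By connectedness, $\Phi>0$ on $[0,1]\times[0,R)$.

Taking $h=f$ gives the monotonicity in (a). Taking for $h$ another $1$-profile and letting $\lambda\uparrow1$ gives $h\preceq f$, and by symmetry $f\preceq h$.

If $R=\infty$, then $\gamma_h(s)\le\gamma_f(s/\lambda)\to0$ as $\lambda\to\infty$. So $h$ is constant, contrary to $I_\alpha h<\infty$. Hence there is no $\infty$-subprofile, and (b) follows.

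For (c) we use \eqref{bubble}. The function $h=(1+r^2)^{-(N+\alpha)/2}$ satisfies $h=c(I_\alpha h)^{(N+\alpha)/(N-\alpha)}$, so it is an $\infty$-subprofile if $q\ge\frac{N+\alpha}{N-\alpha}$. If $\alpha+\beta<N$, the function $h=I_\beta(1+r^2)^{-(N+\alpha+\beta)/2}$ satisfies $h=cI_\beta\big((I_\alpha h)^{p_0}\big)$. By Lemma \ref{riesz} it is an $\infty$-subprofile if $p\ge p_0$.
\end{proof}

Sliding against a ground state also requires control at infinity.

\begin{proposition}\label{slide2}
Let $u$ be a radial ground state for $(p,q)$, and let $\tilde u$ be a radial solution for $(\tilde p,\tilde q)\le(p,q)$. Then $(\tilde p,\tilde q)=(p,q)$ and $\tilde u$ is a rescaling of $u$.
\end{proposition}

\begin{proof}
Let $(h,\tilde h)=(f,\tilde f)$ in Case A and $(h,\tilde h)=(g,\tilde g)$ in Case B.

\emph{Step 1. In Case B, let $\varphi\in\cD$ satisfy $\tilde g\preceq\varphi$ and $V:=I_\beta\varphi\asymp\jx^{\beta-N}$. Then $z=I_\alpha(Vz^q)$ has exactly one solution $z\asymp U$, and $\tilde u\sqsubseteq z$.}

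Put $z_0=\varepsilon\chi_1\tilde u$ and $z_{n+1}=I_\alpha(Vz_n^q)$. Since $q<1$, we have $z_0\le z_1$ for small $\varepsilon$, and by \eqref{power} a large multiple of $U$ is a supersolution. So $z_n$ increases to a solution $z\le CU$, and $z\ge cU$ by Lemma \ref{decay}(a). If $\tilde u\sqsubseteq z_n$, then $\tilde v\tilde u^{\tilde q}\preceq Vz_n^q$, and so $\tilde u\sqsubseteq z_{n+1}$ because $\alpha\ge2$. Hence $\tilde u\sqsubseteq z$. For two solutions $z,z'\asymp U$, the number $A=\sup z/z'$ satisfies $A\le A^q$, which gives uniqueness.

\emph{Step 2. One has $\tilde h_\lambda\preceq h$ for small $\lambda$.}

Let $\varphi=\chi_1\tilde h$, so that $\tilde h\preceq\varphi$. In Case A, $\tilde f\preceq S_\infty\varphi\asymp f$, since $I_\alpha\varphi\asymp u$. In Case B, Step 1 gives $\tilde g\preceq z^p\asymp g$. In both cases $\theta_{\tilde h}\ge c\,\theta_h$. By Lemma \ref{decay}(c), $\theta_h\asymp r^{-\delta}\ell^m$ for $r\ge1$. So for small $\lambda$ and $r\ge1/\lambda$,
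\[
\theta_{\tilde h}(\lambda r)\ge c\lambda^{-\delta/2}\theta_h(r)\ge\theta_h(r).
\]
Choose $r_0$ with $\theta_h\le\inf_{(0,1]}\theta_{\tilde h}$ on $[r_0,\infty)$. This handles $r_0\le r\le1/\lambda$. For $r\le r_0$ and small $\lambda$ we have $\gamma_{\tilde h}(\lambda r)\le C\lambda^2r^2\le\gamma_h(r)$.

\emph{Step 3.} The set of $\lambda>0$ with $\tilde h_\lambda\preceq h$ is closed, and it is bounded because $\tilde h$ is not constant. Rescaling $\tilde u$, we may assume that its largest element is $1$. Then $\tilde f\preceq f$ and $\tilde v\preceq v$. In Case B the first of these follows from Step 1 with $\varphi=g$ and $z=u$.

Suppose that $\tilde f,f$ are not proportional. Then $\tilde u\prec u$ and $\sigma_{\tilde u}<\sigma_u$, and Lemma \ref{prod} gives
\[
\sigma_{\tilde h}<\sigma_h,\qquad \gamma_{\tilde h}<\gamma_h\ \text{ on }(0,\infty),\qquad \limsup_{r\to\infty}\theta_h/\theta_{\tilde h}<1 .
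\]
For the last inequality apply part (d) to the triple $(\tilde u^q,u^q,v)$ in Case A and to $(\tilde u^{p/2},u^{p/2},u^{p/2})$ in Case B. By \eqref{basic}, $\theta_{\tilde h}(\lambda r)/\theta_{\tilde h}(r)\to1$ uniformly in $r$ as $\lambda\to1$. Hence $\tilde h_\lambda\preceq h$ for some $\lambda>1$, a contradiction.

Thus $\tilde f=cf$ and $\tilde u=cu$, so $(I_\beta u^{\tilde p})u^{\tilde q}$ is proportional to $(I_\beta u^p)u^q$. If $\tilde p<p$ or $\tilde q<q$, these two functions would be strictly ordered by Lemmas \ref{riesz} and \ref{prod}. So the exponents agree, and $c=1$ since $p+q>1$.
\end{proof}

\begin{proposition}\label{whisker}
If $q\ge1+\alpha p/\beta$, every radial solution of \eqref{eq} is a ground state.
\end{proposition}

\begin{proof}
By \eqref{S} we are in Case A and $\beta/p<N-\alpha$. By \eqref{basic}, $r^\beta u^p\le Cv\to0$. Hence $W=vu^{q-1}=o(r^{-\alpha})$. Fix $\kappa\in(0,N-\alpha)$ and let $w_\varepsilon=\jx^{-\kappa}+\varepsilon\jx^{-\beta/p}$. Then $A_\varepsilon=\sup u/w_\varepsilon$ is finite, and $I_\alpha(\jx^{-\alpha}w_\varepsilon)\le Cw_\varepsilon$ uniformly in $\varepsilon$. Splitting the integral $u=I_\alpha(Wu)$ at a large fixed radius, we get
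\[
u\le C\jx^{\alpha-N}+\tfrac12A_\varepsilon w_\varepsilon .
\]
So $A_\varepsilon\le2C$ and $u=O(r^{-\kappa})$. Now apply Lemma \ref{decay}(b).
\end{proof}

\section{Existence}

\begin{lemma}\label{iter}
If $R<\infty$ and $S_Rh\preceq h$ for some bounded $h\in\cD$, then an $R$-profile exists.
\end{lemma}

\begin{proof}
Let $f_0=\chi_R$ and $f_{n+1}=S_Rf_n/(S_Rf_n)(0)$. We have $f_0\preceq f_1$ and $f_0\preceq S_Rh\preceq h$, so $f_n\preceq f_{n+1}\preceq h$ for all $n$. Since $\bar f_n(0)=1$, the functions $\bar f_n$ and $f_n=\theta_{f_n}\bar f_n/N$ decrease with $n$, and $\bar f_n\ge\bar h/h(0)$. The limit of $f_n$ is therefore nonzero. It is an $R$-profile by dominated convergence.
\end{proof}

\begin{proposition}\label{open}
If $(p,q)\in\cB$, then for some $\varepsilon>0$ all pairs in $\cQ$ that are $\le(p+\varepsilon,q+\varepsilon)$ belong to $\cB$.
\end{proposition}

\begin{proof}
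Let $h$ be a $\frac12$-profile and $u=I_\alpha h$. The functions $\chi_1u^p\preceq\chi_{1/2}u^p$ are not proportional. By Lemmas \ref{riesz} and \ref{prod},
\begin{equation}\label{gap}
\gamma_h(r)-\gamma_{S_1h}(r)\ge cr^2\quad\text{for }r\le\tfrac12 .
\end{equation}
This inequality, with a smaller $c$, survives small perturbations of $S_1h$ in $C(\overline B_{1/2})\cap C^2(\overline B_{1/4})$, and in particular a small change of the exponents. Since $\gamma_h=N$ for $r>\frac12$, we get $S_1h\preceq h$ for the exponents $(p+\varepsilon,q+\varepsilon)$. By Corollary \ref{mono} the same holds for all smaller exponents, and Lemma \ref{iter} applies.
\end{proof}

For systems of ordinary differential equations, alternatives like the next one are obtained by shooting \cite{SZ,BVG}.

\begin{proposition}\label{entire}
If $(p,q)\in\cQ\setminus\cB$ and $q<1+\alpha p/\beta$, then \eqref{eq} has a radial solution. In particular, \eqref{S} holds whenever $(p,q)\in\cQ\setminus\cB$ and $q\le1$.
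\end{proposition}

\begin{proof}
Let $Tw$ be the right side of \eqref{ball} with $\mu=1$, and let $0<\varepsilon<1$. The map
\[
w\mapsto\varepsilon+(1-\varepsilon)\,Tw/(Tw)(0)
\]
is a compact self-map of the convex set of radially nonincreasing $w\in C(\overline B_1)$ with $\varepsilon\le w\le1$. Schauder's theorem gives $w=\varepsilon+\mu_\varepsilon Tw$ with $w(0)=1$. If $\mu_\varepsilon$ stayed bounded along a sequence $\varepsilon\to0$, the Arzel\`a--Ascoli theorem would give a solution of \eqref{ball}. So $\mu_\varepsilon\to\infty$.

Take $\varepsilon_n\to0$ and dilate by $R_n=\mu_{\varepsilon_n}^{1/(\alpha+\beta)}\to\infty$. We obtain
\[
u_n=\varepsilon_n+I_\alpha f_n\le u_n(0)=1,\qquad g_n=\chi_{R_n}u_n^p,\qquad f_n=\chi_{R_n}(I_\beta g_n)u_n^q .
\]
By \eqref{basic}, $u_n\ge cr^\alpha f_n\ge c'r^{\alpha+\beta}u_n^{p+q}$ on $B_{R_n}$. Hence $p+q>1$, and $u_n\le C\jx^{-k}$ on $B_{R_n}$ with $k=\frac{\alpha+\beta}{p+q-1}$. The hypothesis on $q$ means that $pk>\beta$. Thus $g_n\le C\jx^{-pk}$, $I_\beta g_n\le C$ and $f_n\le C\jx^{-\alpha-k}$. By Helly's theorem and dominated convergence, a subsequence of $u_n$ converges at every point to a radial solution with $u(0)=1$.
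\end{proof}

\section{Optimal decay and the critical curve}

It remains to construct ground states on
\[
\Gamma=(\cQ\cap\overline{\cB})\setminus\cB,
\]
which will turn out to be the curve of Theorem \ref{t2}. Let $\cM$ be the set of $h\in\cD$ with $\gamma_h$ nondecreasing, that is, with $h\preceq h_\lambda$ for all $\lambda\ge1$. If $f$ is an $R$-profile with $R<\infty$, then $f,u,g,v\in\cM$, by Proposition \ref{slide1}(a) and Section \ref{s3}.

\begin{lemma}\label{rv}
Let $h_n\in\cM$ and $w_n=I_\tau h_n\not\equiv\infty$. Suppose that $h_n/h_n(1)\to r^{-s}$ on $(0,\infty)$, and put $s'=\min\{s,N\}$. Then $\gamma_{h_n}\to s'$ and $w_n/w_n(1)\to r^{-(s'-\tau)_+}$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Since $\gamma_{h_n}$ is nondecreasing and $h_n/\bar h_n$ is nonincreasing,
\[
\gamma_{h_n}(r)\le\log\frac{\bar h_n(r)}{\bar h_n(er)}\le\log\frac{h_n(r)}{h_n(er)}\to s .
\]
Fatou's lemma applied to $\bar h_n(r)/h_n(r)$ gives $\liminf\gamma_{h_n}(r)\ge s'$. So $\gamma_{h_n}\to s'$.

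Normalise $\bar h_n(1)=1$. Then $\bar h_n\to r^{-s'}$, and $\bar h_n\le\max\{1,r^{-N}\}$, which is locally integrable in $\R^{N+2}$. If $s'>\tau$, then also $\bar h_n\le r^{-(s'+\tau)/2}$ for $r\ge1$ and large $n$, and \eqref{shift} gives $\bar w_n\to cr^{\tau-s'}$. If $s'\le\tau$, then $J_\tau\bar h_n(1)\to\infty$, while the contribution of every fixed ball stays bounded. Since $|x-y|/|x'-y|\to1$ as $|y|\to\infty$, it follows that $\bar w_n/\bar w_n(1)\to1$. In both cases the monotone functions $w_n$ inherit the convergence of their means.
\end{proof}

Fix a nonresonant point $(p,q)\in\Gamma$ and exponents $(p_n,q_n)\in\cB$ converging to it. Let $f_n$ be corresponding $R_n$-profiles, which we may dilate and multiply by constants, and put $\gamma_n=\gamma_{f_n}$. If $q\le1$, then \eqref{S} holds by Proposition \ref{entire}, so $\kappa_0$ is defined. If $q>1$, put $\kappa_0=N-\alpha$, which agrees with the earlier definition whenever \eqref{S} holds.

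The next lemma shows that the transition of $\gamma_n$ from $0$ to $\alpha+\kappa_0$ takes place on a single scale.

\begin{lemma}\label{tight}
If $0<a<b<\alpha+\kappa_0$, the intervals $K_n=\{r:a\le\gamma_n(r)\le b\}$ have bounded length in the variable $\log r$.
\end{lemma}

\begin{proof}
We pass to subsequences without further mention. Put
\[
\Psi(\kappa)=(q-1)\kappa+(\min\{p\kappa,N\}-\beta)_+-\alpha .
\]
This function has at most one zero in $(0,\kappa_0)$. Indeed, if $q>1$ it is strictly increasing. If $q\le1$, it is negative where $p\kappa\le\beta$, positive where $N/p\le\kappa<\kappa_0$, and strictly increasing in between. So for $q\le1$ the zero satisfies $\beta<p\kappa<N$.

\emph{Step 1.} Suppose that after dilations $\gamma_n$ converges locally uniformly to a constant $\gamma_0\in[a,b]$. Then $R_n\to\infty$ and $f_n/f_n(1)\to r^{-\gamma_0}$. Apply Lemma \ref{rv} to $f_n$ and then to $g_n$, and compare exponents in $f_n=c_n\chi_{R_n}v_nu_n^{q_n}$. We find
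\[
\gamma_0=q\kappa+(\min\{p\kappa,N\}-\beta)_+,\qquad\text{where }\kappa=(\gamma_0-\alpha)_+ .
\]
Hence $\kappa>0$, $\gamma_0=\alpha+\kappa$ and $\Psi(\kappa)=0$.

If the lengths of $K_n$ tend to infinity, such dilations exist because the $\gamma_n$ are monotone. This proves the lemma when $[a,b]$ does not contain the unique possible value $\gamma_0$. After subdividing $[a,b]$, we may assume that $\alpha<a<\gamma_0<b$ and that the lengths tend to infinity.

\emph{Step 2.} The function $\gamma_n(er)-\gamma_n(r)$ is positive and lower semicontinuous on the compact interval $K_n$. Its minimum $\varepsilon_n$ is positive and tends to $0$. Dilate so that the minimum is attained at $r=1$, and normalise $\bar f_n(1)=1$. Then $R_n\ge e$ for large $n$, and
\begin{equation}\label{dom}
f_n\le\bar f_n\le\max\{r^{-a},r^{-b}\},\qquad f_n(1)\ge(N-b)/N .
\end{equation}
Since $\alpha<a<b<N$, we get $f_n\to f\in\cM$ almost everywhere and $u_n\to u=I_\alpha f$. By \eqref{basic}, $v_n/v_n(1)$ converges locally uniformly on $(0,\infty)$ to some $v>0$. We have $v\in\cM$, because $v_n/v_n(1)\le f_n/f_n(1)$ on $(0,1)$ ensures convergence of the means. Thus $f=c\chi_Rvu^q$ with $R\ge e$, and $\gamma_f$ is constant on $(1,e)$.

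Suppose that $\gamma_f$ is not constant on $(0,\infty)$. Then for every $\lambda>1$ the functions $f\preceq f_\lambda$ are not proportional. So $u\prec u_\lambda$, and Lemma \ref{prod} gives $f\prec f_\lambda$. This contradicts the constancy on $(1,e)$. Hence $\gamma_f$ is constant, and by Step 1, $\gamma_n\to\gamma_0$ locally uniformly. Every compact subset of $(0,\infty)$ therefore lies in $K_n$ for large $n$.

\emph{Step 3.} Let $t=\log r$ and $\theta_0=N-\gamma_0$. Choose a smooth $\psi$ with $\psi(t)=t$ on $[-L,L]$, $0\le\psi'\le1$ and $\psi'$ compactly supported. Put
\[
\hat f_n=\tfrac1N\,(\theta_{f_n}-\varepsilon_n\psi')\,e^{-\varepsilon_n\psi}\,\bar f_n .
\]
For large $n$ this function belongs to $\cD$, since $\theta_{f_n}$ is nonincreasing and $\gamma_n\to\gamma_0\in(0,N)$ on the support of $\psi'$. Its mean is $e^{-\varepsilon_n\psi}\bar f_n$. By the definition of $\varepsilon_n$,
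\[
\gamma_{\hat f_n}=\gamma_n+\varepsilon_n\psi'\le\gamma_n(e\,\cdot),\qquad\text{that is,}\qquad \hat f_n\preceq f_n(e\,\cdot).
\]
Let $\hat u_n=I_\alpha\hat f_n$. Let $\hat v_n=v_n$ if $q>1$, and $\hat v_n=I_\beta(\chi_{R_n}\hat u_n^{p_n})$ if $q\le1$. In both cases $\hat v_n\preceq v_n(e\,\cdot)$. So $h_n=c_n\chi_{R_n}\hat v_n\hat u_n^{q_n}$ satisfies $h_n\preceq f_n(e\,\cdot)$, and
\begin{equation}\label{contra}
\gamma_{h_n}(1)-\gamma_n(1)\le\varepsilon_n .
\end{equation}

We compute the left side to first order. Write $\hat f_n=(1-\varepsilon_n\eta_n)f_n$. The functions $\eta_n(t)$ are uniformly bounded and converge to $\eta=\psi+\psi'/\theta_0$. Then $\hat u_n/u_n=1-\varepsilon_nI_\alpha(\eta_nf_n)/u_n$. The last quotient is uniformly bounded, and by \eqref{dom} it converges to
\[
I_\alpha(\eta\, r^{-\gamma_0})/I_\alpha(r^{-\gamma_0}).
\]
This is the convolution in $t$ of $\eta$ with a probability measure, which has exponential tails because $\alpha<\gamma_0<N$. If $q\le1$, the same argument applies to $\hat v_n$, since $\gamma_{g_n}\to p\kappa\in(\beta,N)$ by Lemma \ref{rv}.

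Thus $h_n=(1-\varepsilon_n\zeta_n)f_n$, where the $\zeta_n$ are uniformly bounded and converge to $\zeta=m\,\pi\ast\eta$. Here $\pi$ is a probability measure with exponential tails, independent of $\psi$, and
\[
m=q\ \text{ if }q>1,\qquad m=p+q\ \text{ if }q\le1 .
\]
In both cases $m>1$. From $\theta_h=Nh/\bar h$ we obtain
\[
\lim_{n\to\infty}\frac{\gamma_{h_n}(1)-\gamma_n(1)}{\varepsilon_n}=\theta_0\Big(\zeta(0)-\theta_0\int_{-\infty}^0\zeta(t)e^{\theta_0t}\,dt\Big).
\]
As $L\to\infty$, $\zeta(t)$ converges to $mt$ plus a constant, with $|\zeta|\le C(1+|t|)$. So the right side tends to $m>1$, which contradicts \eqref{contra}.
\end{proof}

\begin{proposition}\label{gs}
Let $(p,q)\in\Gamma$. If $p\le\frac\beta{N-\alpha}$, then $q=\frac{N+\alpha}{N-\alpha}$. If $p>\frac\beta{N-\alpha}$ and $(p,q)$ is nonresonant, then \eqref{eq} has a radial ground state.
\end{proposition}

\begin{proof}
In the first case $q>1$ by Proposition \ref{entire}, so Lemma \ref{tight} applies in both cases. Dilate so that $\max\{r:\gamma_n(r)\le\alpha/2\}=1$. Then $R_n\ge1$, and we normalise $f_n(1)=1$. By Lemma \ref{tight}, for every $\kappa\in(0,\kappa_0)$,
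\[
1\le f_n\le Cr^{-\alpha/2}\quad(r\le1),\qquad f_n\le C_\kappa r^{-\alpha-\kappa}\quad(r\ge1).
\]
Hence $c\jx^{\alpha-N}\le u_n\le C_\kappa\jx^{-\kappa}$. In particular $g_n\asymp1$ on $B_1$, so $v_n(0)\le C+Cv_n(1)\le C'v_n(1)$. Therefore $f_n\le C$. Along a subsequence, $R_n\to R\in[1,\infty]$, $f_n\to f$ almost everywhere, and $u_n\to u=I_\alpha f$.

If $R<\infty$ or $p\kappa_0>\beta$, dominated convergence shows that $f$ is an $R$-profile. As $(p,q)\notin\cB$, we must have $R=\infty$.

If $p>\frac\beta{N-\alpha}$, then $p\kappa_0>\beta$. So a multiple of $u$ solves \eqref{eq}, and it is a ground state by Lemma \ref{decay}(b).

If $p\le\frac\beta{N-\alpha}$, the lower bound on $u_n$ gives $v_n(1)\to\infty$, while $g_n$ stays bounded. Hence $v_n/v_n(1)\to1$, as in Lemma \ref{rv}, and $u=cI_\alpha u^q$. Now \eqref{LE} and Proposition \ref{slide1}(c) give $q=\frac{N+\alpha}{N-\alpha}$.
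\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Propositions \ref{gs} and \ref{slide2}, two distinct nonresonant points of $\Gamma$ with $p>\frac\beta{N-\alpha}$ are never ordered. With the first part of Proposition \ref{gs}, this shows that $\Gamma$ contains no vertical segment.

Put $q_*(p)=\sup\{q:(p,q)\in\cB\}$ whenever this set is nonempty. It is finite by Proposition \ref{slide1}(c). If $\alpha\ge2$, put $q_*(p)=0$ for the remaining $p$. If $\alpha<2$, the remaining $p$, if any, form a half-line $[p_1,\infty)$, and there we put $q_*(p)=1+p_1-p$. The one exception is when $\cB$ is empty and $(1,1)$ admits no ground state; then we put $q_*(p)=1-p$.

By Proposition \ref{open}, $q_*$ is nonincreasing and $\cB=\{(p,q)\in\cQ:q<q_*(p)\}$. A jump of $q_*$ would produce a vertical segment in $\Gamma$, so $q_*$ is continuous. Its graph in $\cQ$ is $\Gamma$, together with the corner $(1,1)$ in the case when $\cB$ is empty and the corner admits a ground state.

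Part (i) now follows from Lemma \ref{sym} and Proposition \ref{slide1}(a).

In (iii), existence is Proposition \ref{gs}, while symmetry and uniqueness are Lemma \ref{sym} and Proposition \ref{slide2}. Conversely, let a ground state exist for $(p,q)$. Then $p>\frac\beta{N-\alpha}$ by \eqref{S}, and $q\ge q_*(p)$ by Proposition \ref{slide1}(b). Suppose that $q>q_*(p)$. We find a radial solution for a different pair $(\tilde p,\tilde q)\le(p,q)$, contrary to Proposition \ref{slide2}.
\begin{itemize}
\item If $q_*(p)>1$, take $(p,q_*(p))$ and use Proposition \ref{gs}.
\item If $q_*(p)\le1<q$, take $(p,1)$ and use Proposition \ref{entire}.
\item If $q\le1$, take a slightly smaller pair in $\cQ\setminus\cB$ and use Proposition \ref{entire}. Such a pair exists because $q_*$ is continuous and, by the definition of $q_*$, the pair $(p,q)$ is not a corner of $\cQ$.
\end{itemize}

In (ii), sufficiency follows from (iii) and Proposition \ref{entire}; the latter also covers the resonant points of $\Gamma$. Conversely, a radial solution requires $p>\frac\beta{N-\alpha}$ and $q\ge q_*(p)$. If $q\ge1+\alpha p/\beta$, it is a ground state by Proposition \ref{whisker}, and then $q=q_*(p)$ by (iii).
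\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(i) If $p\le\frac\beta{N-\alpha}$, then $(p,1)\in\cB$ by Proposition \ref{entire}. So $(p,q_*(p))\in\Gamma$, and Proposition \ref{gs} gives the value of $q_*(p)$. Horizontal segments were excluded at the start of the previous proof.

(ii) By \eqref{bubble}, a multiple of $(1+r^2)^{-(N-\alpha)/2}$ is a ground state for $(p_c,q_c)$.

(iii) If $\alpha+\beta<N$ and $p\ge p_0$, then $q_*(p)=0$ by Proposition \ref{slide1}(c). Conversely, let $q_*(p)=0$. By Proposition \ref{entire} there are radial solutions $u_n$ with $u_n(0)=1$ for exponents $(p,q_n)$ with $q_n\to0$. Then \eqref{S} forces $\alpha+\beta<N$ and $p>1$. The bounds in the proof of Proposition \ref{entire} hold uniformly in $n$, and in the limit they give a positive continuous solution of $u=I_{\alpha+\beta}u^p$. So $p\ge p_0$ by \eqref{LE}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
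For bounded, compactly supported $f\in\cD$ put
\[
G_Rf=\big(I_2f-I_2f(R)\big)_+,\qquad D_Rf=\big(I_\beta(G_Rf)^p\big)(G_Rf)^q .
\]
Up to scaling, radial solutions of the Dirichlet problem correspond to solutions of $f=cD_Rf$. By \eqref{newton}, $G_Rf=\frac1N\int_r^Rs\bar f\,ds$ on $B_R$. So $f_1\preceq f_2$ implies $G_Rf_1\sqsubseteq G_Rf_2$. Hence $D_R$ preserves the order, and Lemma \ref{iter} holds for $D_R$ with the same proof.

Since $\chi_RI_2f\sqsubseteq G_Rf$, we have $S_Rf\preceq D_Rf$. So if $f=cD_Rf$, Lemma \ref{iter} gives $(p,q)\in\cB$.

Conversely, let $h$ be a $\frac12$-profile and $w_R=\chi_1G_Rh$. Then $D_Rh\preceq(I_\beta w_R^p)w_R^q$. As $R\to\infty$, the right side converges to $S_1h$ in $C(\overline B_{1/2})\cap C^2(\overline B_{1/4})$. By \eqref{gap}, $D_Rh\preceq h$ for large $R$, and Lemma \ref{iter} for $D_R$ gives a solution.
\end{proof}

\end{document}
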